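# A short proof of global existence for a rigid body in a planar perfect fluid with $L^p$ vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glass and Sueur proved that the two-dimensional "rigid body + incompressible Euler" system has global weak solutions, of possibly infinite energy, when the initial vorticity is compactly supported and belongs to $L^p$ with $p>1$. We give a short, self-contained proof. It uses one Galerkin scheme, composed with the nearest-point projection onto the convex set of velocities that obey the desired vorticity bounds. It needs no classical solutions, no Biot–Savart law and no elliptic regularity. It also removes the assumption of compact support.

## 1. Introduction

### The problem

Let $S\subset\mathbb R^2$ be the closure of a smooth, bounded, simply connected domain, and let $F=\mathbb R^2\setminus S$. In the frame of a body $S$ with mass $m>0$ and moment of inertia $J>0$, the system reads
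$$
\begin{gathered}
\partial_tv+((v-\ell-rx^\perp)\cdot\nabla)v+rv^\perp+\nabla \pi=0,\qquad \operatorname{div}v=0\qquad\text{in }F,\\
v\cdot n=(\ell+rx^\perp)\cdot n\quad\text{on }\partial S,\\
m\ell'=\int_{\partial S}\pi n\,ds-mr\ell^\perp,\qquad Jr'=\int_{\partial S}\pi\,x^\perp\cdot n\,ds .
\end{gathered}
$$
Here $x^\perp=(-x_2,x_1)$, and $n$ points out of the fluid. From now on, unlabelled integrals, the norms $\|\cdot\|_q$ of $L^q$, and the operator $\operatorname{curl}$ all refer to the open set $F$.

We use the weak formulation of [1]. Let $\mathcal H$ be the space of fields $v\in L^2_{\rm loc}(\mathbb R^2)$ that are divergence free in $\mathbb R^2$ and coincide on $S$ with a rigid field $\ell_v+r_vx^\perp$. It carries the strong $L^2_{\rm loc}(\mathbb R^2)$ topology. The relative velocity
$$\hat v=v-\ell_v-r_vx^\perp$$
is divergence free in $\mathbb R^2$ and vanishes on $S$. The space of test fields is $\mathcal D=\{\Psi\in\mathcal H:\Psi|_F\in C^1_c(\overline F)\}$. Put
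$$
\begin{gathered}
(v,\Psi)=m\,\ell_v\cdot\ell_\Psi+Jr_vr_\Psi+\int v\cdot\Psi,\\
L_v\Psi=(\hat v\cdot\nabla)\Psi+r_v\Psi^\perp,\qquad
b(v,\Psi)=\int v\cdot L_v\Psi-\kappa\, m r_v\,\ell_v^\perp\cdot\ell_\Psi .
\end{gathered}
$$
A *weak solution* on $[0,T]$ with initial value $v_0\in\mathcal H$ is a weakly continuous map $v:[0,T]\to\mathcal H$ such that
$$
(v(T),\Psi(T))-(v_0,\Psi(0))=\int_0^T\big[(v,\partial_t\Psi)+b(v,\Psi)\big]\,dt \tag{1}
$$
for all $\Psi\in C^1([0,T];\mathcal H)$ whose restriction to the fluid belongs to $C^1_c([0,T]\times\overline F)$.

Integration by parts in the system gives (1) with $\kappa=1$ (compare [2]). Definition 1 of [1] is printed without the last term of $b$, that is, with $\kappa=0$. Our proof covers both values.

**Theorem.** *Let $1<p\le\infty$ and $v_0\in\mathcal H$. Assume that $\omega_0=\operatorname{curl}v_0\in L^p(F)$, and that $v_0-\beta x^\perp/|x|^2$ is square integrable near infinity for some $\beta\in\mathbb R$. Then there is $v\in C([0,\infty);\mathcal H)$, with $v(0)=v_0$, which is a weak solution on every interval $[0,T]$ and satisfies at every time*
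$$
\|\operatorname{curl}v\|_q\le\|\omega_0\|_q\quad\text{for all }q\in[1,\infty]\text{ such that }\omega_0\in L^q(F). \tag{2}
$$
*Moreover, $v-v_0$ is bounded in $L^2(\mathbb R^2)$ on bounded time intervals.*

Theorem 1 of [1] assumes in addition that $\omega_0$ has compact support. It concludes that there is a weak solution with $\operatorname{curl}v\in L^\infty(0,T;L^1\cap L^p)$. Its compatibility conditions say exactly that the initial velocity, extended to $S$ by $\ell_0+r_0x^\perp$, is divergence free in $\mathbb R^2$. That theorem therefore follows from ours by taking $q=1$ and $q=p$ in (2).

### Previous results

For a fluid alone, existence with vorticity in $L^1\cap L^p$, $p>1$, is due to DiPerna and Majda [3]. With a body, global classical solutions were constructed by Ortega, Rosier and Takahashi [4]; see You [5] for a recent result in $H^s$. Weak solutions were obtained by:

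- Glass, Lacave and Sueur [6], for compactly supported vorticity in $L^p$ with $p>2$;
- Wang and Xin [7], for finite energy and vorticity in $L^1\cap L^p$ with $p>4/3$;
- Glass and Sueur [1], for compactly supported vorticity in $L^p$ with $p>1$.

See also the lecture notes [8]. The only proof I know that reaches all $p>1$ is that of [1]. It smooths the data and invokes a global existence theorem for classical solutions of infinite energy. Its uniform estimates use the exterior Green function, $L^p$ elliptic estimates, the harmonic field of the body, Blasius' lemma, and an added-mass bound on the acceleration obtained from the Kirchhoff potentials. The Aubin–Lions lemma then gives compactness.

### What is new

The proof below uses none of these tools. The ordinary Galerkin method controls the energy but loses the vorticity bounds. We impose those bounds directly, by projecting onto the convex set defined by (2). The new observation, Lemma 3, is that the energy estimate survives this projection. The approximate solutions then come from an ordinary differential equation, and a single limit finishes the proof. As a by-product, $\omega_0$ need not be compactly supported, or even integrable.

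We rely only on textbook facts about Hilbert spaces, ordinary differential equations and the space $H^1$, and on the Arzelà–Ascoli theorem.

Three ideas are borrowed. Subtracting a steady vortex to handle infinite energy goes back to [3] and is also done in [1]. The variations in Lemma 3 are the isovortical variations of Kelvin and Arnold [9]. Taking the unknown to be a nonlinear function of a finite-dimensional variable is in the spirit of entropy-based moment closures [10].

## 2. The convex set

The space $V=\mathcal H\cap L^2(\mathbb R^2)$ is a Hilbert space for $(\cdot,\cdot)$, with norm $\|\cdot\|$. Let $Z=\{z\in V:z=0\text{ on }S\}$. We also regard $Z$ as a closed subspace of $L^2(F)^2$.

Fix a radial function $\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ on an open disc that is centred at $0$ and contains $S$. Set
$$H=\beta(1-\chi)\frac{x^\perp}{|x|^2}\in\mathcal H,\qquad w_0=v_0-H\in V .$$
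The field $H$ is smooth and bounded, and it vanishes on $S$. It satisfies $\nabla H\in L^2\cap L^\infty$ and $(x^\perp\cdot\nabla)H=H^\perp$. Hence, for $v=H+w$ with $w\in V$,
$$
L_vH=((H+w-\ell_w)\cdot\nabla)H,\qquad \|L_vH\|_2\le C(1+\|w\|), \tag{3}
$$
where $C$ depends only on $H$ and $m$.

Call a field $v\in L^2_{\rm loc}(F)$, divergence free or not, *admissible* if it satisfies (2). By duality, this means that
$$\Big|\int v\cdot\nabla^\perp\varphi\Big|\le\|\omega_0\|_q\|\varphi\|_{q'}$$
for all $\varphi\in C_c^\infty(F)$ and all $q$ as in (2). (The case $q=p$ ensures that $\operatorname{curl}v$ is a function.) Therefore
$$K=\{w\in V: H+w\text{ is admissible}\}$$
is convex and weakly closed, and it contains $w_0$. Let $\Pi:V\to K$ be the nearest-point projection. As for any closed convex set in a Hilbert space, the maps $\Pi$ and $I-\Pi$ are $1$-Lipschitz, and
$$
(u-\Pi u,\,k-\Pi u)\le0\qquad\text{for }u\in V,\ k\in K. \tag{4}
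$$

For $w\in V$ we can write $\hat w=\nabla^\perp\psi$, with $\psi\in H^1_{\rm loc}(\mathbb R^2)$ and $\psi=0$ on $S$. If $B\supset S$ is an open disc and $\zeta\in C_c^\infty(B)$, then $\zeta\psi$ has zero trace on $\partial(F\cap B)$, so $\zeta\psi\in H^1_0(F\cap B)$. This yields two routine lemmas.

**Lemma 1.** *The space $\nabla^\perp C_c^\infty(F)$ is dense in $Z$, and $\mathcal D$ is dense in $V$. In particular, $Z$ is orthogonal to every gradient in $L^2(F)^2$.*

*Proof.* Let $z=\nabla^\perp\psi\in Z$. Truncating $\psi$ at large levels $\pm k$, we may assume that $\psi$ is bounded. With $\chi_R=\chi(\cdot/R)$, the field
$$\nabla^\perp(\chi_R\psi)=\chi_Rz+\psi\nabla^\perp\chi_R$$
lies in the closure of $\nabla^\perp C_c^\infty(F)$. As $R\to\infty$, the last term stays bounded in $L^2$ and its support escapes to infinity. So these fields tend weakly to $z$. Closed subspaces are weakly closed, which proves the first claim.

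For the second claim, note that any $w\in V$ differs from an element of $Z$ by the test field $\nabla^\perp\big(\chi\,(\ell_w\cdot x^\perp+r_w|x|^2/2)\big)$. ∎

**Lemma 2.** *If $w_n\in K$ and $w_n\rightharpoonup w$ in $V$, then $w\in K$ and $w_n\to w$ in $L^2_{\rm loc}(\mathbb R^2)$.*

*Proof.* We have $w\in K$ because $K$ is weakly closed. Let $d_n=w_n-w$ and write $\hat d_n=\nabla^\perp\psi_n$ as above. Weak convergence gives $\ell_{d_n}\to0$ and $r_{d_n}\to0$.

Take $B$ and $\zeta\ge0$ as above. Since $\psi_n=0$ on $S$, Poincaré's inequality gives $\psi_n\rightharpoonup0$ in $H^1(B)$. By Rellich's theorem, $\psi_n\to0$ in $L^2(B)$ and in $L^{p'}(B)$; this is where $p'<\infty$ is needed. On the other hand, $\Delta\psi_n=\operatorname{curl}d_n-2r_{d_n}$ is bounded in $L^p(F\cap B)$. Testing against $\zeta\psi_n\in H^1_0(F\cap B)$ gives
$$\int\zeta|\nabla\psi_n|^2=-\int\zeta\psi_n\Delta\psi_n-\int\psi_n\nabla\zeta\cdot\nabla\psi_n\longrightarrow0 .$$
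So $\hat d_n$, and hence $d_n$, tends to $0$ in $L^2_{\rm loc}(\mathbb R^2)$. ∎

## 3. The projection preserves the energy estimate

When $\beta=0$, the usual energy estimate rests on the identity $b(u,u)=0$. The next lemma says that $b(\Pi u,u)=0$ as well, and gives the correction for $\beta\neq0$.

**Lemma 3.** *Let $u\in\mathcal D$, $w=\Pi u$ and $v=H+w$. Then*
$$b(v,u)=-\int w\cdot L_vH .$$

*Proof.* Put $U=H+u$ and $z=w-u$, so that $v=U+z$.

**Step 1: minimality of $z$.** Let $f\in L^2(F)^2$ be such that $U+f$ is admissible, and let $f_Z$ be the orthogonal projection of $f$ onto $Z$. Since $Z$ contains $\nabla^\perp C_c^\infty(F)$, the fields $f$ and $f_Z$ have the same curl. Thus $u+f_Z\in K$, and the definition of $\Pi$ gives
$$
\|z\|\le\|f_Z\|\le\|f\|_2 . \tag{5}
$$
The choice $f=z|_F$ yields $m|\ell_z|^2+Jr_z^2\le0$. Hence $z\in Z$, and the fields $v$, $U$ and $u$ have the same rigid part.

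**Step 2: rearranging the vorticity.** On $\overline F$, the field $\hat U$ is $C^1$ with bounded gradient, divergence free, and tangent to $\partial S$. Its flow $(X_s)_{s\in\mathbb R}$ therefore consists of area-preserving $C^1$ diffeomorphisms of $F$. Consider the pull-back
$$X_s^*f=(DX_s)^{\mathsf T}(f\circ X_s).$$
Since $\det DX_s=1$, for every $\varphi\in C^1_c(F)$ we have
$$X_s^*v\cdot\nabla^\perp(\varphi\circ X_s)=(v\cdot\nabla^\perp\varphi)\circ X_s .$$
Integrating over $F$ shows that $\operatorname{curl}X_s^*v=(\operatorname{curl}v)\circ X_s$. So $X_s^*v$ is admissible. We will apply (5) to
$$f_s=X_s^*v-U=X_s^*z+(X_s^*U-U),$$
and we first expand these two terms as $s\to0$.

For $f\in L^2(F)^2$, a change of variables gives $\|X_s^*f\|_2=\|A_s^{\mathsf T}f\|_2$, where $A_s=DX_s\circ X_{-s}$. The equation $\partial_sDX_s=(D\hat U\circ X_s)\,DX_s$ shows that $(A_s-I)/s\to D\hat U$ pointwise and boundedly. Since $D\hat U-DU$ is antisymmetric, dominated convergence gives
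$$\|X_s^*z\|_2^2=\|z\|_2^2+2s\int z\cdot(z\cdot\nabla)U+o(s).$$
Also, the operators $X_s^*$ are uniformly bounded on $L^2$ for $|s|\le1$. So the convergence $X_s^*f\to f$ in $L^2$, which is clear for $f\in C_c(F)^2$, holds for all $f\in L^2(F)^2$.

Next, the chain rule gives $\partial_sX_s^*U=X_s^*g$, where
$$g=(\hat U\cdot\nabla)U+(D\hat U)^{\mathsf T}U=L_UU+\tfrac12\nabla|U|^2 .$$
Here $L_UU=L_UH+L_Uu$ is in $L^2$ by (3), and $\nabla|U|^2$ is in $L^2$ because $U\in L^\infty$ and $\nabla U\in L^2$. Therefore
$$X_s^*U-U=\int_0^sX_\sigma^*g\,d\sigma=sg+o(s)\quad\text{in }L^2 .$$

Now (5) reads
$$\|z\|_2^2\le\|f_s\|_2^2=\|z\|_2^2+2s\int z\cdot\big((z\cdot\nabla)U+g\big)+o(s).$$
As $s$ may have either sign, the integral vanishes. By Step 1, $(z\cdot\nabla)U+L_UU=L_vU$. By Lemma 1, $z$ is orthogonal to $\nabla|U|^2$. We conclude that $\int z\cdot L_vU=0$, that is,
$$
\int z\cdot L_vu+\int z\cdot L_vH=0. \tag{6}
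$$

**Step 3: conclusion.** The function $H\cdot u+\frac12|u|^2$ on $F$ extends to a function in $C^1_c(\mathbb R^2)$. Since $\hat v$ is divergence free in $\mathbb R^2$ and vanishes on $S$,
$$
\int U\cdot L_vu+\int u\cdot L_vH=\int\hat v\cdot\nabla\big(H\cdot u+\tfrac12|u|^2\big)=0 . \tag{7}
$$
Adding (6) and (7) gives $\int v\cdot L_vu=-\int w\cdot L_vH$. The remaining term of $b(v,u)$ vanishes because $\ell_v=\ell_u$. ∎

## 4. Proof of the theorem

For each integer $R$ such that $S\subset B_R=\{|x|<R\}$, let $\mathcal D_R$ be the space of test fields supported in $\overline{B_R}$, with the norm $\|\Psi\|_{C^1(\overline F)}+|\ell_\Psi|+|r_\Psi|$. The form $b(v,\Psi)$ is quadratic in $v$ and linear in $\Psi$. It is continuous for the norms of $L^2(B_R)$ and $\mathcal D_R$.

Each $\mathcal D_R$ is separable, so we can choose a sequence $(\Psi_j)$ in $\mathcal D$ containing a dense subset of every $\mathcal D_R$. By Lemma 1, this sequence is dense in $V$. Let $P_N$ be the orthogonal projection of $V$ onto $V_N=\operatorname{span}(\Psi_1,\dots,\Psi_N)$.

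**The scheme.** With $\varepsilon=1/N$, we look for $u_N(t)\in V_N$ such that $u_N(0)=P_Nw_0$ and
$$
\frac d{dt}(w_N+\varepsilon u_N,\Psi)=b(H+w_N,\Psi)\quad\text{for all }\Psi\in V_N,\qquad\text{where } w_N=\Pi u_N. \tag{8}
$$
For $u,y\in V_N$, the relation $y=P_N\Pi u+\varepsilon u$ is equivalent to
$$u=\frac{y+P_N(u-\Pi u)}{1+\varepsilon}.$$
The right side is a strict contraction in $u$. So $u\mapsto y$ is a bijection of $V_N$ with Lipschitz inverse. In the variable $y$, (8) is an ordinary differential equation with a locally Lipschitz right side. It has a maximal solution, and $u_N$ and $w_N$ are locally Lipschitz in time.

**The energy bound.** Locally Lipschitz curves in a Hilbert space are differentiable almost everywhere. By (4), the function $s\mapsto(u_N(t)-w_N(t),w_N(s))$ attains its maximum at $s=t$. Hence $(u_N-w_N,w_N')=0$ almost everywhere.

Set $E_N=\|w_N\|^2+\varepsilon\|u_N\|^2$. Using (8) with $\Psi=u_N(t)$, then Lemma 3 and (3), we get
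$$\tfrac12E_N'=(w_N'+\varepsilon u_N',u_N)=b(H+w_N,u_N)\le C\|w_N\|(1+\|w_N\|)\le2C(1+E_N).$$
Thus
$$1+E_N(t)\le(1+E_N(0))\,e^{4Ct},$$
and the solution is global.

Since $P_Nw_0\to w_0=\Pi w_0$, we have $w_N(0)\to w_0$ in $V$ and $E_N(0)\to\|w_0\|^2$. So on every bounded time interval, $w_N$ is bounded in $V$ uniformly in $N$, and $\|\varepsilon u_N\|\le\sqrt{\varepsilon E_N}$ tends to $0$ uniformly.

**The limit.** Fix $j$. By (8) and the energy bound, the functions $t\mapsto(w_N+\varepsilon u_N,\Psi_j)$, for $N\ge j$, are uniformly bounded and uniformly Lipschitz on bounded intervals. By the Arzelà–Ascoli theorem and a diagonal extraction, they converge locally uniformly along one subsequence, for all $j$.

Since the $\Psi_j$ are dense in $V$, it follows that $w_N(t)\rightharpoonup w(t)$ in $V$ for every $t\ge0$. The limit $w$ is locally bounded and weakly continuous in $V$, and $w(0)=w_0$. Set $v=H+w$.

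By construction, $w_N(t)\in K$. Lemma 2 shows that $w(t)\in K$, which is (2), and that $w_N(t)\to w(t)$ in $L^2_{\rm loc}(\mathbb R^2)$. Applied to $w(t_n)$ with $t_n\to t$, the same lemma shows that $v\in C([0,\infty);\mathcal H)$.

Integrate (8) in time and let $N\to\infty$. Dominated convergence gives
$$
(v(t)-v_0,\Psi)=\int_0^tb(v(s),\Psi)\,ds \tag{9}
$$
for every $\Psi=\Psi_j$. By density in each $\mathcal D_R$, this holds for every $\Psi\in\mathcal D$.

Finally, let $\Psi$ depend on time as in (1). It is $C^1$ with values in $V$ and continuous with values in some $\mathcal D_R$. By (9), the increment of $(v,\Psi)$ between $t$ and $t+h$ equals
$$\big(v(t+h),\Psi(t+h)-\Psi(t)\big)+\int_t^{t+h}b(v(s),\Psi(t))\,ds .$$
Dividing by $h$ and letting $h\to0$, we see that $(v,\Psi)$ has the continuous derivative $(v,\partial_t\Psi)+b(v,\Psi)$. Integration over $[0,T]$ gives (1). ∎
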